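\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Necessary and Sufficient Conditions for Lipschitz Continuity\\ of Control Barrier Function Quadratic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quadratic program with one control barrier constraint of relative degree one, one relaxed control Lyapunov constraint and no input bounds is known to define a locally Lipschitz feedback. With input bounds or several barriers this can fail, and the usual remedy is to assume a constraint qualification. This paper gives exact conditions. For any closed convex input set and any number of barriers, the solution is locally Lipschitz in the problem data if and only if the program is strictly feasible and a rank condition holds at the point in question. For polyhedral input sets, a strict weakening of the constant rank qualification is necessary and sufficient for Lipschitz continuity in the state, the barrier margins and the nominal input. When it fails, no H\"older exponent above $1/2$ is possible. For one barrier and an admissible nominal input, strict feasibility alone suffices for boxes, balls and all planar input sets. For a polyhedron in dimension three or more, it suffices exactly when no dihedral angle is obtuse.
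\end{abstract}

\section{Introduction}

A control barrier function turns a safety requirement into an affine inequality on the input, and a control Lyapunov function does the same for a performance objective. A quadratic program (QP) that enforces the first inequality and relaxes the second yields a feedback law \cite{AGT,AXGT}. Local Lipschitz continuity of this law is the standard way to ensure that the closed loop has unique solutions. Xu, Tabuada, Grizzle and Ames \cite[Theorem~3]{Xu} proved it for one barrier $h$ with $L_gh\neq0$ and unconstrained inputs, and they left input constraints for future work. Jankovic \cite{Jankovic} allowed $L_gh$ to vanish where the barrier inequality holds strictly.

With more constraints, the available sufficient conditions come from parametric optimization; see the survey \cite{MAC}. The solution is locally Lipschitz if the active constraint gradients are linearly independent \cite{Hager,Rob80}. It is also locally Lipschitz under the Mangasarian--Fromovitz and constant rank qualifications \cite{Liu,RD}. Bednarczuk and Rutkowski \cite{BR} weakened the former to a semicontinuity condition, and also treated equality constraints and Hilbert spaces. Strict feasibility alone gives H\"older continuity, and Lipschitz continuity for scalar inputs \cite{MAC}. Robinson's example \cite{Rob82} shows that it does not give Lipschitz continuity in general, and closed-loop solutions may then fail to be unique \cite{MAC}. This has motivated replacing the QP by a different program \cite{ALP}. Even for one barrier and box constraints, the recent study \cite{ASJ} establishes Lipschitz continuity only on regions with a fixed active set.

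Characterizations of Lipschitz stability by generalized derivatives are known in much wider settings \cite{KK,BenkoR}. The criterion of Benko and Rockafellar \cite[Theorem~1.2]{BenkoR} is a bound on graphical derivatives of the solution map itself over a neighborhood. Klatte and Kummer \cite{KK} showed that, for convex polynomial programs with a fixed parametrization, no finite number of derivatives at the reference point decides the question.

This paper gives explicit necessary and sufficient conditions for the barrier QP. The first covers every closed convex input set and uses only the values of the data at one state (Theorem~\ref{th:general}). The second covers polyhedral input sets, takes the state dependence of the constraints into account, and assumes no constraint qualification (Theorem~\ref{th:poly}). Both apply to the QP with a Lyapunov constraint (Theorem~\ref{th:main}), which extends \cite[Theorem~3]{Xu}. Necessity always refers to Lipschitz continuity that persists under the stated perturbations; a particular unperturbed feedback may be more regular. A further result identifies input sets for which a single barrier needs no rank condition (Theorem~\ref{th:acute}).

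Section~\ref{sec:setup} states the programs and their optimality conditions. Section~\ref{sec:lip} proves the results. Section~\ref{sec:example} exhibits a system with box constraints whose closed loop has a continuum of solutions, and repairs its controller. Section~\ref{sec:concl} concludes.

\emph{Notation:} Vector inequalities and the positive and negative parts $y_+,y_-\ge0$ are componentwise. The rows of $A$ indexed by $I$ form $A_I$. Vectors in $\R^I$ are extended by zero, and $\one_I$ is the indicator vector of $I$. The orthogonal projector onto a subspace $E$ is $\Pi_E$. The interior and relative interior are $\Int$ and $\ri$, and $\NC_U(u)$ is the normal cone of $U$ at $u$. For a nonempty face $F$ of a polyhedron (possibly the polyhedron itself), $E_F$ is the subspace parallel to $F$, $\Pi_F=\Pi_{E_F}$, and $\NC_F$ is the normal cone at points of $\ri F$. This cone spans $E_F^\perp$.

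\section{Control Barrier Functions with Input Constraints}\label{sec:setup}

\subsection{The Programs}

Let $U\subseteq\R^m$ be nonempty, closed and convex, and consider
\[
\dot x=f(x)+g(x)u,\qquad u\in U .
\]
Let $h_1,\dots,h_N$ be zeroing control barrier functions with extended class $\mathcal K$ functions $\alpha_i$, and let $V$ be a control Lyapunov function, in the sense of \cite{Xu}. Let $k(x)$ be a nominal input and $H(x)$ a symmetric positive definite weight. Throughout, $f,g,\nabla h_i,\alpha_i,\nabla V,k,H$ are locally Lipschitz. The analysis is local and uses no other property of $h_i$ or $V$.

The barrier conditions read $A(x)u\ge b(x)$, where $A(x)$ has rows $L_gh_i(x)$ and $b_i(x)=-L_fh_i(x)-\alpha_i(h_i(x))$. With constants $p,c>0$, the two programs are
\begin{align*}
\mathcal P_1(x):\quad&\min_{u\in U}\ \tfrac12\|u-k(x)\|^2\quad\text{s.t.}\quad A(x)u\ge b(x),\\
\mathcal P_2(x):\quad&\min_{u\in U,\ \delta\in\R}\ \tfrac12(u-k(x))^\top H(x)(u-k(x))+\tfrac p2\delta^2\\
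&\quad\text{s.t.}\quad A(x)u\ge b(x),\quad L_fV(x)+L_gV(x)u+cV(x)\le\delta .
\end{align*}
The programs of \cite{Xu} have $N=1$, $U=\R^m$, $k=0$, $H=\Id$ and $p=1$.

Let $S(A,b,k)$ be the projection of $k$ onto $\{u\in U:Au\ge b\}$, defined when this set is nonempty. It is nonexpansive in $k$, and $\mathcal P_1(x)$ has the solution $S(A(x),b(x),k(x))$. The data are \emph{strictly feasible} if $Av>b$ for some $v\in U$. The point $v$ may lie on the boundary of $U$.

\subsection{Optimality Conditions}

Let $P$ be the projection onto $U$. For $\epsilon\ge0$ consider
\begin{equation}\label{kkt}
u=P(k+A^\top\lambda),\qquad \lambda\ge0,\qquad Au-b+\epsilon\lambda\ge0,\qquad \lambda^\top(Au-b+\epsilon\lambda)=0 .
\end{equation}
For $\epsilon=0$ these are the KKT conditions. They imply $u=S(A,b,k)$, and $\lambda$ is then called a \emph{multiplier}. If $U$ is a polyhedron, every feasible program has a multiplier. The following facts are standard in sensitivity analysis.

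\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] For fixed $A$ and $\epsilon>0$, \eqref{kkt} has a unique solution $(u,\lambda)$, which is Lipschitz in $(b,k)$.
\item[(ii)] Suppose $v\in U$ and $Av-b\ge\sigma\one$ with $\sigma>0$. Then every solution of \eqref{kkt} satisfies $\sigma\|\lambda\|_1\le\|v-k\|^2/4$. Moreover a multiplier exists, and $u\to S(A,b,k)$ as $\epsilon\downarrow0$.
\item[(iii)] Let $u=S(A,b,k)$ have multiplier $\lambda$. Put $\tilde b=b+(A'-A)u$ and $\tilde k=k-(A'-A)^\top\lambda$. Then $u=S(A',\tilde b,\tilde k)$, and for all feasible $(A',b',k')$,
\begin{equation}\label{split}
\|S(A',b',k')-u\|\le\|k'-\tilde k\|+\|S(A',b',k')-S(A',\tilde b,k')\| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) System \eqref{kkt} says that $\lambda=(b-Au)_+/\epsilon$ and that $u$ minimizes $\frac12\|u-k\|^2+\frac1{2\epsilon}\|(b-Au)_+\|^2$ over $U$. This function is strongly convex, and its gradient is Lipschitz in $(b,k)$ uniformly in $u$.

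(ii) Complementarity and the projection inequality give
\[
\sigma\|\lambda\|_1\le\lambda^\top(Av-b)+\epsilon\|\lambda\|^2=\lambda^\top A(v-u)\le(u-k)^\top(v-u)\le\|v-k\|^2/4 .
\]
Hence the solutions stay bounded as $\epsilon\downarrow0$, and their cluster points solve \eqref{kkt} with $\epsilon=0$.

(iii) The pair $(u,\lambda)$ satisfies the KKT conditions for $(A',\tilde b,\tilde k)$. Now use nonexpansiveness in $k$.
\end{proof}

Near strictly feasible data, $u$ and $\lambda$ are uniformly bounded. By \eqref{split}, Lipschitz continuity of $S$ there reduces to a uniform Lipschitz bound in $b$.

\subsection{Limiting Subspaces of the Input Set}

The map $P$ is nonexpansive and is the gradient of the convex function $\frac12\|z\|^2-\frac12\dist(z,U)^2$. It is therefore differentiable almost everywhere, with a symmetric derivative $W(z)$ whose eigenvalues satisfy $1\ge w_1(z)\ge\dots\ge w_m(z)\ge0$. Set $w_{m+1}=0$. Let $\Omega$ be a set of full measure on which $P$ is differentiable. The results hold for every such choice of $\Omega$.

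\begin{definition}
A subspace $E$ of dimension $j\ge1$ is a \emph{limiting subspace} at $\bar z$ if there are $z_n\in\Omega$ with
\[
z_n\to\bar z,\qquad w_j(z_n)>0,\qquad w_{j+1}(z_n)/w_j(z_n)\to0,
\]
such that the spans of the first $j$ eigenvectors of $W(z_n)$ converge to $E$. The family of limiting subspaces at $\bar z$ is denoted by $\E(\bar z)$.
\end{definition}

These subspaces record the directions in which the input can still move. They depend only on $U$.
\begin{itemize}
\item For a polyhedron, take for $\Omega$ the union of the open cells $\ri F+\ri\NC_F$, on which $W=\Pi_F$. Then $\E(\bar z)=\{E_F:\dim F\ge1,\ \bar z\in F+\NC_F\}$. In particular $\E(\bar z)=\{\R^m\}$ if $U=\R^m$.
\item For a ball with $m\ge2$, the only limiting subspace is $\R^m$ at interior points, and the tangent hyperplane at $P(\bar z)$ at exterior points. Both occur on the sphere.
\item For a circular cone in $\R^3$, the matrix $W$ has rank two between the cone and its polar. Its second eigenvalue tends to $0$ at nonzero boundary points of the polar. At such a point, both a tangent plane and the line through a generator are limiting subspaces.
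\end{itemize}

\section{Lipschitz Continuity of the Feedback}\label{sec:lip}

\subsection{Programs with Barrier Constraints Only}

Fix feasible data $(A_0,b_0,k_0)$ with solution $u_0$, and let $I_0$ index the barrier constraints active at $u_0$.

\begin{definition}
A pair $(I,\bar z)$ with $\emptyset\ne I\subseteq I_0$ is \emph{critical} if $\bar z=k_0+A_0^\top\bar\lambda$ for some multiplier $\bar\lambda$ with $\supp\bar\lambda\subseteq I$. The \emph{maximal rank condition} is
\begin{equation}\tag{R}\label{R}
\rank(A_{0,I}\Pi_E)=\min\{|I|,\dim E\}\quad\text{for all critical $(I,\bar z)$ and all $E\in\E(\bar z)$.}
\end{equation}
\end{definition}

\begin{theorem}\label{th:general}
Let $U$ be any nonempty closed convex set. The map $S$ is defined and Lipschitz on a neighborhood of $(A_0,b_0,k_0)$ if and only if these data are strictly feasible and \eqref{R} holds.
\end{theorem}

\begin{proof}
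Feasibility of $(A_0,b_0+\tau\one)$ for some $\tau>0$ is strict feasibility, which may therefore be assumed. The multipliers then form a compact set. Both properties in the theorem will be shown equivalent to the following one: there are $\gamma,\rho>0$ such that
\begin{equation}\label{gain}
\|A_IW(z)A_I^\top\eta\|\ge\gamma\,\|W(z)A_I^\top\eta\|
\end{equation}
whenever $(I,\bar z)$ is critical, $\|A-A_0\|\le\rho$, $z\in\Omega$, $\|z-\bar z\|\le\rho$ and $\eta\in\R^I$.

\emph{Step 1: Lipschitz continuity implies \eqref{gain}.} Let $L>0$ be a Lipschitz constant on a neighborhood $\mathcal O$. Given $I,\bar z,A,z,\eta$ as above, let $\bar\lambda$ be the multiplier belonging to $\bar z$. Put
\[
\lambda=\bar\lambda+\rho\one_I,\qquad k=z-A^\top\lambda,\qquad u(t)=P(z+tA^\top\eta).
\]
Set $b_I(t)=A_Iu(t)$, and $b_i(t)=b_{0,i}-\tau$ for $i\notin I$. Choose $\tau>0$ small and then $\rho$ much smaller. These choices can be made independently of the critical pair, because $P(\bar z)=u_0$ and $\bar\lambda$ is bounded. For small $|t|$, the data $(A,b(t),k)$ lie in $\mathcal O$ and $(u(t),\lambda+t\eta)$ satisfies their KKT conditions. Thus
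\[
\|u(t)-u(0)\|\le L\|A_I(u(t)-u(0))\|.
\]
Dividing by $|t|$ and letting $t\to0$ gives \eqref{gain} with $\gamma=1/L$.

\emph{Step 2: \eqref{gain} implies Lipschitz continuity.} There are $\epsilon_0>0$ and a product of open balls $\mathcal O$ around $(A_0,b_0,k_0)$ with the following property. For data in $\mathcal O$ and $0<\epsilon\le\epsilon_0$, the solution of \eqref{kkt} either has $\lambda=0$, or has $k+A^\top\lambda$ within $\rho$ of some $\bar z$ for which $(\supp\lambda,\bar z)$ is critical. Indeed, by Lemma~\ref{lem:basic}(ii), a sequence of counterexamples with $\epsilon\to0$ and data tending to $(A_0,b_0,k_0)$ has a subsequence along which $I=\supp\lambda$ is constant and $\lambda$ converges. The limit is a multiplier supported in $I$. Also $I\subseteq I_0$, since $A_Iu-b_I=-\epsilon\lambda_I\to0$. This is a contradiction.

Fix $A$ and $\epsilon$. Following the normal map parametrization \cite{Rob92}, put $y=\lambda-(Au-b+\epsilon\lambda)$. Then $\lambda=y_+$ and $(k,b)=\Phi(k,y)$, where
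\[
\Phi(k,y)=\big(k,\ AP(k+A^\top y_+)+\epsilon y_+-y_-\big).
\]
By Fubini's theorem, the pairs $(k,y)$ with $k+A^\top y_+\notin\Omega$ or with some $y_i=0$ form a null set. The Lipschitz map $\Phi$ sends it to a null set. Hence for almost every $(k,b)$ the solution of \eqref{kkt} is differentiable, $I=\supp\lambda$ is locally constant, and $z=k+A^\top\lambda\in\Omega$. Differentiation in $b$ gives
\[
du=W(z)A_I^\top\,d\lambda_I,\qquad db_I=(M+\epsilon\,\Id)\,d\lambda_I,\qquad M=A_IW(z)A_I^\top .
\]
Since $M$ is positive semidefinite, $\|db_I\|\ge\|M\,d\lambda_I\|\ge\gamma\|du\|$ on $\mathcal O$. (If $I$ is empty, then $du=0$.) The solution is Lipschitz in $(b,k)$ by Lemma~\ref{lem:basic}(i), so this almost everywhere bound makes $u$ a $\gamma^{-1}$-Lipschitz function of $b$ on $\mathcal O$. Let $\epsilon\downarrow0$ and apply \eqref{split}.

\emph{Step 3: \eqref{gain} implies \eqref{R}.} Suppose \eqref{R} fails for $(I,\bar z)$ and $E$, and put $B=A_{0,I}$. There are unit vectors $d\in E$ and $\eta\in\R^I$ with $Bd=0$ and $\Pi_EB^\top\eta=0$. Let $z_n$ and $j$ define $E$, and let $\Pi_n$ project onto the first $j$ eigenvectors of $W_n=W(z_n)$. Put
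\[
r_n=w_{j+1}(z_n)/w_j(z_n),\qquad \tau_n=\sqrt{r_n}+1/n .
\]
There is $q_n$ in the range of $\Pi_n$ with $\|q_n\|\le1$ and $W_nq_n=w_j(z_n)\Pi_nd$. Define
\[
\xi_n=\tau_nq_n+(\Id-\Pi_n)B^\top\eta,\qquad B_n=B+\eta(\xi_n-B^\top\eta)^\top .
\]
Then $\xi_n\to B^\top\eta$, so $B_n\to B$. Also $B_n^\top\eta=\xi_n$, and
\[
\frac{W_nB_n^\top\eta}{\tau_nw_j(z_n)}=\Pi_nd+O(r_n/\tau_n)\longrightarrow d .
\]
Since $Bd=0$, this contradicts \eqref{gain}.

\emph{Step 4: \eqref{R} implies \eqref{gain}.} Suppose \eqref{gain} fails for all $\gamma,\rho$. By compactness there are a critical pair $(I,\bar z)$ and sequences $B_n\to B=A_{0,I}$, $z_n\to\bar z$ in $\Omega$, and $\eta_n$, such that
\[
d_n=W(z_n)B_n^\top\eta_n\ \text{ is a unit vector and }\ B_nd_n\to0 .
\]
Pass to a subsequence along which $d_n\to d$ and the ordered orthonormal eigenvectors $e_{l,n}$ of $W(z_n)$ converge to vectors $e_l$. Then $Bd=0$.

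Let $i$ be the largest index with $e_i^\top d\ne0$. Then $w_i(z_n)>0$ for large $n$. Since $w_{m+1}=0$, along a further subsequence there are $j\ge i$ and $c_1>0$ with
\[
w_j(z_n)\ge c_1w_i(z_n),\qquad w_{j+1}(z_n)/w_j(z_n)\to0 .
\]
So $E=\operatorname{span}(e_1,\dots,e_j)$ belongs to $\E(\bar z)$ and contains $d$. As $B$ is not injective on $E$, condition \eqref{R} makes it map $E$ onto $\R^I$. Let $\xi_n$ be the projection of $B_n^\top\eta_n$ onto $\operatorname{span}(e_{1,n},\dots,e_{j,n})$. Surjectivity gives $\|\xi_n\|\ge c_2\|\eta_n\|$ for some $c_2>0$ and all large $n$. Also $|e_{i,n}^\top d_n|\le w_i(z_n)\|\xi_n\|$. Therefore
\[
\|\eta_n\|\,\|B_nd_n\|\ge\eta_n^\top B_nW(z_n)B_n^\top\eta_n\ge w_j(z_n)\|\xi_n\|^2\ge c_1c_2\,|e_{i,n}^\top d_n|\,\|\eta_n\| .
\]
This contradicts $B_nd_n\to0$, because $e_{i,n}^\top d_n\to e_i^\top d\ne0$.
\end{proof}

\begin{remark}\label{rem:beyond}
For a polyhedron, \eqref{R} is a finite list of linear feasibility tests and rank computations. It can hold where the constant rank qualification fails. Take $U=[-1,1]^2$, $A(x)=(-1,x)$, $x_0=0$, $b_0=-1$ and $k_0=(2,2)$. Then $u_0=(1,1)$, and the active normals $(-1,x)$ and $(1,0)$ change rank at $x=0$. The multipliers are $\lambda\in[0,1]$, and the only limiting subspace that occurs is the $u_1$-axis. Hence \eqref{R} holds.
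\end{remark}

Theorem~\ref{th:general} allows arbitrary perturbations of $A$. The next result keeps the given function $A(x)$ and perturbs only $b$ and $k$, as happens when the drift, a safety margin or the nominal controller changes. Let $U$ be a polyhedron, let $A_0=A(x_0)$, and define
\[
K_{I,F}(x)=\{A_I(x)^\top\lambda-\nu:\ \lambda\ge0,\ \nu\in\NC_F\}.
\]
The \emph{critical constant rank condition} requires some $\rho>0$ such that, for $\|x-x_0\|\le\rho$, all nonempty $I\subseteq I_0$ and all faces $F\ni u_0$,
\begin{equation}\tag{CR}\label{CR}
\dist\big(u_0-k_0,K_{I,F}(x)\big)\le\rho\quad\Longrightarrow\quad\rank(A_I(x)\Pi_F)=\rank(A_I(x_0)\Pi_F).
\end{equation}

\begin{theorem}\label{th:poly}
Let $U$ be a polyhedron and let $(A(x_0),b_0,k_0)$ be feasible. Consider the map $(x,b,k)\mapsto S(A(x),b,k)$ on the set of feasible data.
\begin{enumerate}
\item[(i)] If \eqref{CR} holds, the map is Lipschitz near $(x_0,b_0,k_0)$.
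\item[(ii)] If \eqref{CR} fails, the map is not H\"older with any exponent greater than $1/2$ on any neighborhood of $(x_0,b_0,k_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Call $(I,F)$ a \emph{pattern} of a solution $u$ if $u\in F$, $A_I(x)u=b_I$ and $u-k\in K_{I,F}(x)$. By the KKT conditions, every solution has a pattern.

Fix $x$ and $k$, and put $B=A_I(x)\Pi_F$. If the solutions $u,u'$ for $b,b'$ share the pattern $(I,F)$, then $u-u'$ lies in the range of $B^\top$ and $B(u-u')=b_I-b_I'$. Thus
\begin{equation}\label{piece}
\|u-u'\|\le\|b-b'\|/s(B),
\end{equation}
where $s(B)$ is the least nonzero singular value, with $s(0)=\infty$. The feasible $b$ form a convex set, and those with a given pattern form a polyhedron. So any segment of feasible $b$ is covered by finitely many closed intervals on which \eqref{piece} applies.

Call a solution \emph{close} if $(x,b,k,u)$ is within $\rho'$ of $(x_0,b_0,k_0,u_0)$. For small $\rho'$, every pattern of a close solution has $I\subseteq I_0$ and $u_0\in F$, and satisfies the premise of \eqref{CR}. By \eqref{CR} and continuity of singular values, after decreasing $\rho'$ there is $\gamma>0$ with $s(B)\ge\gamma$ for all these patterns. Hence the solution is $\gamma^{-1}$-Lipschitz along segments in $b$ for as long as it remains close.

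Close solutions have uniformly bounded multipliers. To see this, take an extreme point $\lambda$ of the polyhedron of multipliers. Let $I=\supp\lambda$, and let $F\ni u$ be the face with $k+A(x)^\top\lambda-u\in\ri\NC_F$. If $B^\top\eta=0$, then $\lambda\pm t\eta$ are multipliers for small $t$, so $\eta=0$. Therefore
\[
\gamma\|\lambda\|\le\|B^\top\lambda_I\|=\|\Pi_F(u-k)\|.
\]

Now apply \eqref{split} to a close solution $u$ at $(x,b,k)$ and to feasible data $(x',b',k')$. Both $\|\tilde b-b\|$ and $\|\tilde k-k\|$ are $O(\|x'-x\|)$. Moving from $\tilde b$ to $b'$ along a segment gives
\[
\|S(A(x'),b',k')-u\|\le\|k'-\tilde k\|+\gamma^{-1}\|b'-\tilde b\| .
\]
Here the same bound, applied up to each intermediate point, keeps the solution close, provided $u$ and both data points are sufficiently near their base values. Taking first $(x,b,k)=(x_0,b_0,k_0)$ shows that $u\to u_0$ as feasible data approach the base point. The bound therefore holds for any two feasible points in a small neighborhood.

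(ii) There are a pair $(I,F)$, points $x_n\to x_0$, vectors $\lambda_n\ge0$ supported in $I$, and $\nu_n\in\NC_F$, such that, with $A_n=A(x_n)$,
\[
A_n^\top\lambda_n-\nu_n\to u_0-k_0,\qquad \rank(A_{n,I}\Pi_F)>\rank(A_{0,I}\Pi_F).
\]
So $A_{n,I}\Pi_F$ has a singular value $s_n>0$ with $s_n\to0$. Let $d_n\in E_F$ and $\eta_n\in\R^I$ be corresponding unit singular vectors.

Given a neighborhood of the base point, set $b_i=b_{0,i}-\tau$ for $i\notin I$, with $\tau>0$ small. Then choose $\bar u\in\ri F$ near $u_0$, $\bar\nu\in\ri\NC_F$ near $0$, and $\tau'>0$ near $0$, all on a scale much smaller than $\tau$. Define
\begin{gather*}
u_n(t)=\bar u+ts_nd_n,\qquad \lambda_n(t)=\lambda_n+\tau'\one_I+t\eta_n,\\
k_n=\bar u+\nu_n+\bar\nu-A_n^\top\lambda_n(0),\qquad b_{n,I}(t)=A_{n,I}u_n(t).
\end{gather*}
Then
\[
k_n+A_n^\top\lambda_n(t)-u_n(t)=\nu_n+\bar\nu+t(\Id-\Pi_F)A_n^\top\eta_n .
\]
There is $t_0>0$, independent of $n$, such that for $|t|\le t_0$ this vector lies in $\NC_F$, $u_n(t)\in F$, and $\lambda_n(t)\ge0$. For large $n$ the data lie in the given neighborhood and $u_n(t)$ is their solution. Between $t=0$ and $t=t_0$ the solution moves by $t_0s_n$, while the data move by only $t_0s_n^2$.
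\end{proof}

\begin{remark}
The constant rank qualification of \cite{Liu,RD,BR} asks every subset of the active barrier and input normals to have locally constant rank. It implies \eqref{CR}, because $\rank(A_I(x)\Pi_F)+\operatorname{codim}F$ is the rank of such a subset. Remark~\ref{rem:beyond} shows that the converse is false.
\end{remark}

\begin{remark}
Under strict feasibility the exponent $1/2$ is attained. For fixed $A$ and $k$, \eqref{kkt} gives
\[
\|u-u'\|^2\le(\lambda-\lambda')^\top A(u-u')\le(\lambda-\lambda')^\top(b-b'),
\]
and Lemma~\ref{lem:basic} extends this to all the data. The best exponent in Theorem~\ref{th:poly} is then either $1$ or $1/2$.
\end{remark}

For polyhedra, \eqref{R} is also the exact condition for uniqueness of closed-loop solutions. The construction below generalizes the mechanism of the example in \cite{MAC}.

\begin{proposition}\label{prop:unique}
Let $U$ be a polyhedron and let $(A_0,b_0,k_0)$ be strictly feasible. If \eqref{R} holds, every system whose data take these values at $x_0$ has a locally unique solution from $x_0$ under the feedback $\mathcal P_1$. If \eqref{R} fails, some polynomial system with these values at $x_0$ has a continuum of solutions from $x_0$.
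\end{proposition}

\begin{proof}
The first claim follows from Theorem~\ref{th:general} and the Picard--Lindel\"of theorem.

If \eqref{R} fails, there are a multiplier $\bar\lambda$ supported in some $I\subseteq I_0$, a face $F\ni u_0$ with $\nu_0=k_0+A_0^\top\bar\lambda-u_0\in\NC_F$, and unit vectors $d\in E_F$, $\eta\in\R^I$ with $A_{0,I}d=0$ and $\Pi_FA_0^\top\eta=0$. Choose $u_1\in\ri F$ and $\nu_1\in\ri\NC_F$, and put
\begin{align*}
\bar u(t)&=u_0+t(u_1-u_0),\qquad A(t)=A_0+t\,\eta d^\top,\\
k(t)&=\bar u(t)+\nu_0+t\nu_1-A(t)^\top(\bar\lambda+t\one_I),\\
b(t,y)&=b_0-A_0u_0+A(t)\bar u(t)-t(\one-\one_I)+y\eta .
\end{align*}
At $t=y=0$ these equal $A_0,k_0,b_0$. For $u=\bar u(t)+(y/t)d$ and $\lambda=\bar\lambda+t\one_I+(y/t^2)\eta$,
\begin{align*}
k+A^\top\lambda-u&=\nu_0+t\big(\nu_1+(y/t^3)A_0^\top\eta\big),\\
Au-b&=A_0u_0-b_0+t(\one-\one_I)+(y/t)A_0d .
\end{align*}
If $\tau>0$ is small, $0<t\le1$ and $|y|\le\tau t^3$, then $u\in F$, $\lambda\ge0$, and the first vector lies in $\NC_F$. The second vector vanishes on $I$ and is nonnegative elsewhere. So $u$ is the solution.

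Now take the state $(t,y,\zeta)$ with
\[
\dot t=1,\qquad \dot y=4d^\top(u-\bar u(t)),\qquad \dot\zeta=A(t)u-b(t,y)-\zeta,
\]
together with $h_i=\zeta_i$ and $\alpha_i(r)=r$. The barrier conditions are $A(t)u\ge b(t,y)$. In the region above, the closed loop satisfies $\dot y=4y/t$. Each $y=Ct^4$ with $|C|\le\tau$ gives a solution from the origin.
\end{proof}

\subsection{One Barrier and an Admissible Nominal Input}

Let $N=1$ and $A=a^\top$, and assume that $U$ has nonempty interior. Here the question is when strict feasibility alone suffices. For an interior nominal input, such as $k=0$ in a minimum-norm controller, Theorem~\ref{th:general} answers it for every $U$.

\begin{corollary}\label{cor:interior}
Fix $k\in\Int U$. The map $S$ is Lipschitz near every strictly feasible $(a^\top,b,k)$ if and only if, for every $z$, the vector $z-k$ lies in $\NC_U(P(z))$ whenever it is orthogonal to some $E\in\E(z)$.
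\end{corollary}

\begin{proof}
An inactive constraint gives no critical pair. An active one is strictly feasible exactly when $a\notin\NC_U(u_0)$. If its multiplier is $0$, then $\E(k)=\{\R^m\}$ and $a\ne0$, so \eqref{R} holds. A positive multiplier gives $z-k=\lambda a$, and \eqref{R} fails exactly when $a$ is orthogonal to some $E\in\E(z)$. Every $z$ arises in this way, with $a=z-k$ and $b=a^\top P(z)$.
\end{proof}

Call $U$ \emph{regular} if the restriction of $S$ to $k\in U$ is Lipschitz near every strictly feasible $(a^\top,b,k)$ with $k\in U$. This includes saturated nominal inputs.

A \emph{set with corners} is a set $\{u:\varphi_j(u)\le0\text{ for all }j\}$, defined by finitely many convex $C^2$ functions whose active gradients $\nu_j=\nabla\varphi_j(u)$ are linearly independent at each of its points. A polyhedron will be described by one affine inequality per facet. Either kind of set is \emph{non-obtuse} if $\nu_j^\top\nu_l\le0$ whenever two distinct constraints are active at the same point. The facts about non-obtuse polyhedra used below are classical \cite{Coxeter}, and are reproved for completeness.

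\begin{theorem}\label{th:acute}
Let $U$ be closed and convex with nonempty interior.
\begin{enumerate}
\item[(i)] If $m\le2$, then $U$ is regular.
\item[(ii)] If $m\ge3$ and $U$ is a polyhedron or a set with corners, then $U$ is regular if and only if it is non-obtuse. If it is not regular, Lipschitz continuity fails at some $k\in\Int U$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: two facts.} Let $\nu_j$ be the active normals at a point $u$ of a non-obtuse set. Write a combination $\xi=\sum c_j\nu_j$ as $\xi^+-\xi^-$, according to the signs of the $c_j$. Then $(\xi^+)^\top\xi^-\le0$. If $\xi^\top\nu_j\ge0$ for all $j$, then
\[
0\le\xi^\top\xi^-\le-\|\xi^-\|^2,
\]
so $\xi^-=0$. Every $\nu_j$ has positive inner product with $u-v$ for $v\in\Int U$, so no $c_j$ is negative. Thus
\begin{equation}\label{stieltjes}
\Big(\sum\nolimits_lc_l\nu_l\Big)^{\!\top}\nu_j\ge0\ \text{ for all }j\quad\Longrightarrow\quad c_j\ge0\ \text{ for all }j .
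\end{equation}
Applied to $\xi=0$ with coefficients $\pm c_j$, this shows that the $\nu_j$ are independent. A non-obtuse polyhedron is therefore a set with corners.

Next, for a set with corners, almost every $z$ has the form $u+\sum_j\mu_j\nu_j$ with $u=P(z)$ and $\mu_j>0$ for all active $j$. The remaining points lie in finitely many $C^1$ images of manifolds of dimension less than $m$. Let $\Pi$ project onto the orthogonal complement of the active normals. By the implicit function theorem, $W(z)$ vanishes on the kernel of $\Pi$, and on the range of $\Pi$ it inverts $\Pi(\Id+\sum_j\mu_j\nabla^2\varphi_j(u))\Pi$. Hence
\begin{equation}\label{curv}
(1+\kappa)^{-1}\Pi\preceq W(z)\preceq\Pi,
\end{equation}
where $\kappa$ is uniform on bounded sets of $z$, and $\kappa=0$ for polyhedra.

\emph{Step 2: sufficiency.} Near the base point, fix $v\in U$ and $\sigma>0$ with $a^\top v-b\ge\sigma$. Let $k\in U$ and follow the dual path $u(\lambda)=P(k+\lambda a)$, as in \cite{ASJ}. The function $a^\top u(\lambda)$ is nondecreasing. The solution is $u(\lambda_b)$, where $\lambda_b$ is the least $\lambda\ge0$ with $a^\top u(\lambda)\ge b$. It is uniformly bounded by Lemma~\ref{lem:basic}(ii).

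Take $0<\lambda<\lambda_b$ and put $z=k+\lambda a$, $u=u(\lambda)$. For $z$ outside a null set, there is a projector $\Pi$ with
\begin{equation}\label{normalpart}
(\Id-\Pi)a\in\NC_U(u).
\end{equation}
To verify this, write $\lambda a=(z-u)+(u-k)$. Since $k\in U$, the vector $u-k$ has nonnegative inner product with every normal at $u$.
\begin{itemize}
\item For a non-obtuse set, take $\Pi$ from \eqref{curv} and apply \eqref{stieltjes} to $(\Id-\Pi)(u-k)$.
\item For $m\le2$ and $z\notin U$, let $\Pi$ project onto $(z-u)^\perp$. Then \eqref{normalpart} holds because $a^\top(z-u)\ge0$. Moreover $W(z)(z-u)=0$, so $W(z)$ is a scalar multiple of $\Pi$. For $z\in\Int U$, take $\Pi=W(z)=\Id$.
\end{itemize}
The point $u$ is the projection of $k$ onto $\{u'\in U:a^\top u'\ge a^\top u\}$, a convex set containing $v$. So $\|v-u\|\le\|v-k\|$, and \eqref{normalpart} gives
\[
\sigma\le a^\top(v-u)\le(\Pi a)^\top(v-u)\le\|\Pi a\|\,\|v-k\| .
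\]
If $W(z)$ is a multiple of $\Pi$, then $a^\top Wa=\|Wa\|\,\|\Pi a\|$. Under \eqref{curv}, $\|Wa\|^2\le a^\top Wa$ and $\|\Pi a\|^2\le(1+\kappa)a^\top Wa$. In both cases, with $\kappa=0$ in the first,
\begin{equation}\label{const}
\|W(z)a\|\le L\,a^\top W(z)a,\qquad L=\sqrt{1+\kappa}\,\|v-k\|/\sigma .
\end{equation}
By Fubini's theorem, for almost every $k\in U$ this holds for almost every $\lambda\in(0,\lambda_b)$. Integrating from $\lambda_{b'}$ to $\lambda_b$, where $b'<b$, gives
\[
\|S(a^\top,b,k)-S(a^\top,b',k)\|\le L(b-b').
\]
Continuity extends this to every $k\in U$ near the base point. Inequality \eqref{split} uses the bound only at $k'\in U$, so $U$ is regular.

\emph{Step 3: necessity.} Suppose $m\ge3$ and $U$ is not non-obtuse. Then there is a point $u$ at which exactly two constraints are active, with independent normals satisfying $\nu_1^\top\nu_2>0$. For a set with corners, this follows by moving off the other active constraints.

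For a polyhedron, suppose instead that $\nu_j^\top\nu_l\le0$ whenever two facets meet in a face of codimension two. Project a point of $U$ orthogonally onto the hyperplane of a facet $F_j$. The result still satisfies the inequalities of the facets adjacent to $F_j$, so it lies in $F_j$. Doing this for a point of $\ri F_l$ shows that $\nu_l^\top\nu_j\le0$ for every $l\ne j$, a contradiction.

Normalize $\nu_1$ and $\nu_2$, and put $a=\nu_1-\beta\nu_2$ with $0<\beta<\nu_1^\top\nu_2$. Then $a^\top\nu_1>0$ and $a^\top\nu_2>0$, so $k=u-ta\in\Int U$ for small $t>0$. Applying \eqref{curv} at the points $u+\mu(\nu_1+\nu_2)$, $\mu\downarrow0$, shows that $E=\{\nu_1,\nu_2\}^\perp$ belongs to $\E(u)$. The vector $u-k=ta$ is orthogonal to $E$ but does not lie in $\NC_U(u)$. Corollary~\ref{cor:interior} with $z=u$ completes the proof.
\end{proof}

\begin{remark}
Boxes, balls, ellipsoids, the simplex $\{u\ge0:\sum u_i\le1\}$ and their Cartesian products are non-obtuse. In particular, the box-constrained filter of \cite{ASJ} with an admissible, locally Lipschitz nominal input is locally Lipschitz wherever it is strictly feasible. By \eqref{const}, its constant in $b$ has no explicit dependence on the dimension. The $\ell^1$ ball in $\R^3$ and a prism over a regular hexagon are not regular.
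\end{remark}

\subsection{Programs with Barrier and Lyapunov Constraints}

Minimizing over $\delta$ in $\mathcal P_2(x)$ leaves the cost
\[
J(x,u)=\tfrac12(u-k(x))^\top H(x)(u-k(x))+\tfrac p2\big(L_fV(x)+L_gV(x)u+cV(x)\big)_+^2 .
\]
Let $T(x,A,b,q)$ minimize $J(x,u)-q^\top u$ over $\{u\in U:Au\ge b\}$. The parameter $q$ shifts the nominal input by $H(x)^{-1}q$, and the feedback is $u^*(x)=T(x,A(x),b(x),0)$.

Suppose that $\mathcal P_2(x_0)$ is feasible, with optimal input $u_0$. Put $A_0=A(x_0)$, $b_0=b(x_0)$, and define the \emph{effective nominal input}
\[
k_0=u_0-\nabla_uJ(x_0,u_0).
\]
Then $u_0=S(A_0,b_0,k_0)$. Conditions \eqref{R} and \eqref{CR} now refer to these data. The main result is the following.

\begin{theorem}\label{th:main}
Let $U$ be a nonempty closed convex set and let $N$ be arbitrary.
\begin{enumerate}
\item[(i)] The map $T$ is defined and Lipschitz near $(x_0,A_0,b_0,0)$ if and only if $\mathcal P_2(x_0)$ is strictly feasible and \eqref{R} holds.
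\item[(ii)] Let $U$ be a polyhedron. The map $(x,b,q)\mapsto T(x,A(x),b,q)$ is Lipschitz on the feasible part of a neighborhood of $(x_0,b_0,0)$ if and only if \eqref{CR} holds. Otherwise it is not H\"older there with any exponent greater than $1/2$.
\end{enumerate}
Under the conditions in (i) or in (ii), the solution $(u^*(x),\delta^*(x))$ of $\mathcal P_2(x)$ is Lipschitz on the feasible states near $x_0$.
\end{theorem}

\begin{proof}
The gradient $\Gamma=\nabla_uJ$ is locally Lipschitz. It is strongly monotone in $u$, uniformly for $x$ near $x_0$, so $T$ is uniformly Lipschitz in $q$. The first-order conditions give
\begin{equation}\label{ST}
u=T(x,A,b,q)\iff u=S\big(A,b,\,u-\Gamma(x,u)+q\big).
\end{equation}

Suppose that $S$ is H\"older with exponent $\theta\in(0,1]$ on the data under consideration. Let $u=T(x,A,b,q)$ and put
\[
k=u-\Gamma(x,u)+q,\qquad u'=S(A',b',k),\qquad q'=k-u'+\Gamma(x',u').
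\]
By \eqref{ST}, $u=S(A,b,k)$ and $u'=T(x',A',b',q')$. Also $\|q'-q\|\le C(\|u'-u\|+\|x'-x\|)$. Hence
\[
\|T(x',A',b',q)-u\|\le C'\big(\|S(A',b',k)-S(A,b,k)\|+\|x'-x\|\big).
\]
Applied first at the base point, this shows that $T$ is continuous there, so $k$ stays near $k_0$. Applied to arbitrary nearby points, it then shows that $T$ is H\"older with exponent $\theta$.

Conversely, suppose that $T$ is H\"older with exponent $\theta$. Start from $u=S(A,b,k)$ and put
\[
q=k-u+\Gamma(x,u),\qquad u'=T(x',A',b',q),\qquad k'=u'-\Gamma(x',u')+q .
\]
Then $u=T(x,A,b,q)$ and $u'=S(A',b',k')$, and the same argument shows that $S$ is H\"older with exponent $\theta$.

Both implications hold with $A,A'$ free, and also with $A=A(x)$ and $A'=A(x')$. Theorems~\ref{th:general} and~\ref{th:poly} now give (i) and (ii). Finally, $\delta^*=(L_fV+L_gV\,u^*+cV)_+$.
\end{proof}

\begin{remark}\label{rem:weakest}
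The conditions in (i) are the weakest hypotheses on the values of the data at $x_0$ that make $u^*$ locally Lipschitz for all systems. Indeed, append $(A,b,q)$ to the state as constants, together with $\dot\zeta=Au-b-\zeta$. Take the barriers $h_i=\zeta_i$ with $\alpha_i(r)=r$, and the nominal input $k+H^{-1}q$. The feedback of this system is $T$.
\end{remark}

The hypothesis $L_gh\neq0$ of \cite[Theorem~3]{Xu} implies strict feasibility when $U=\R^m$. The next result recovers that theorem, and determines the input sets to which it extends with strict feasibility as the only hypothesis.

\begin{corollary}\label{cor:limit}
Let $N=1$ and $\Int U\ne\emptyset$. Strict feasibility implies local Lipschitz continuity of the solution of $\mathcal P_2$ for all systems if and only if $m=1$ or $U=\R^m$.
\end{corollary}

\begin{proof}
In both cases the only possible limiting subspace is $\R^m$. Strict feasibility makes an active row nonzero, so \eqref{R} holds.

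Otherwise there is $z\in\Omega\setminus U$ with $W(z)\ne0$. If there were none, $P$ would be locally constant outside $U$ and would take only countably many values there. But these values cover the uncountable boundary of $U$.

Put $u_0=P(z)$, $A_0=(u_0-z)^\top$, $b_0=A_0u_0$ and $k_0=z$. Any interior point of $U$ is strictly feasible, and $(\{1\},z)$ is critical with multiplier $0$. The range of $W(z)$ belongs to $\E(z)$ and is orthogonal to $u_0-z$. So \eqref{R} fails. For $k=0$, $H=\Id$ and $p=1$, this $k_0$ is produced by the values $L_gV=-z^\top$ and $L_fV+cV=1+z^\top u_0$ at $x_0$. Now apply Remark~\ref{rem:weakest}.
\end{proof}

\begin{remark}\label{rem:two}
For one barrier and a regular $U$, the obstruction disappears if the two objectives are handled in turn. First solve $\mathcal P_2$ without the barrier constraint. The result lies in $U$, and it is locally Lipschitz by strong convexity. Then use it as the nominal input of $\mathcal P_1$. The resulting safe feedback is locally Lipschitz wherever the barrier constraint is strictly feasible. It agrees with $\mathcal P_2$ wherever the first-stage input already satisfies that constraint.
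\end{remark}

\section{Example}\label{sec:example}

Let $U=[-1,1]^2$, let $\operatorname{sat}$ denote clipping to $[-1,1]$, and consider
\[
\dot x_1=u_1,\qquad\dot x_2=u_2,\qquad\dot x_3=1-u_1+x_1u_2-\operatorname{sat}(3x_2).
\]
Safety is described by $h=x_3$ with $\alpha(r)=r$. The performance objective is $x_1\to2$, with $V=\frac12(x_1-2)^2$ and $c=4$. Take $k=0$, $H=\Id$ and $p=1$. The barrier constraint is
\[
-u_1+x_1u_2\ge\operatorname{sat}(3x_2)-1-x_3 .
\]
The row $L_gh=(-1,x_1)$ never vanishes, and $u=(-1,0)$ is strictly feasible on $\{x_3>-1\}$. The only departure from the setting of \cite[Theorem~3]{Xu} is the input box.

At $x=0$ the solution of $\mathcal P_2$ is $u_0=(1,0)$, and $k_0=(12,0)$. The $u_2$-axis is a limiting subspace at $k_0$, and $L_gh(0)$ vanishes on it. So \eqref{R} fails.

For $C\in[0,1]$ and $t\in[0,\frac12]$, the solution at $x=(t,Ct^3,0)$ is $u^*=(1,3Ct^2)$. Indeed, the barrier constraint and the bound $u_1\le1$ are both active, and
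\[
\nabla_uJ=\big(1-(2-t)^2(3-2t),\ 3Ct^2\big)=\lambda\,(-1,t)-\mu\,(1,0),
\]
with $\lambda=3Ct\ge0$ and $\mu=(2-t)^2(3-2t)-1-3Ct\ge2$. Substitution into the dynamics shows that every curve
\[
x(t)=(t,\ Ct^3,\ 0),\qquad C\in[0,1],
\]
is a closed-loop solution from the origin.

The two-stage feedback of Remark~\ref{rem:two} is locally Lipschitz on all of $\{x_3>-1\}$ by Theorem~\ref{th:acute}, so its closed-loop solutions are unique. At the origin its active normals $(-1,x_1)$ and $(1,0)$ still change rank, so the constant rank results would not give this conclusion.

\section{Conclusions}\label{sec:concl}

Local Lipschitz dependence of a barrier QP on its data was characterized for every closed convex input set and any number of barriers, with or without a relaxed Lyapunov constraint. For polyhedral input sets, the constant rank qualification was replaced by a weaker condition that is also necessary, and the pointwise rank condition was shown to decide uniqueness of closed-loop solutions. For one barrier and an admissible nominal input, strict feasibility suffices for all planar input sets and all non-obtuse ones.

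The gap between the exponents $1/2$ and $1$, and the equivalence with uniqueness, were proved only for polyhedra. For $m\ge3$, the description of regular sets by their angles was proved for polyhedra and sets with corners. For other convex sets, Corollary~\ref{cor:interior} settles interior nominal inputs, while saturated nominal inputs remain open.

\begin{thebibliography}{99}
\bibitem{ALP} D.~R. Agrawal, H.~Lee and D.~Panagou, ``Reformulations of quadratic programs for Lipschitz continuity,'' arXiv:2508.18530, 2025.
\bibitem{AGT} A.~D. Ames, J.~W. Grizzle and P.~Tabuada, ``Control barrier function based quadratic programs with application to adaptive cruise control,'' in \emph{IEEE Conf. Decision and Control}, 2014.
\bibitem{AXGT} A.~D. Ames, X.~Xu, J.~W. Grizzle and P.~Tabuada, ``Control barrier function based quadratic programs for safety critical systems,'' \emph{IEEE Trans. Automat. Control}, vol.~62, 2017.
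\bibitem{ASJ} J.~Autenrieb, M.~Spiller and M.~S. Jha, ``Finite-step algorithms for input-constrained control barrier function-based safety filters,'' arXiv:2611.21075, 2026.
\bibitem{BR} E.~M. Bednarczuk and K.~E. Rutkowski, ``On Lipschitz continuity of projections onto polyhedral moving sets,'' arXiv:1909.13715, 2019.
\bibitem{BenkoR} M.~Benko and R.~T. Rockafellar, ``Variational sufficiency and solution stability in optimization,'' arXiv:2602.18796, 2026.
\bibitem{Coxeter} H.~S.~M. Coxeter, ``Discrete groups generated by reflections,'' \emph{Ann. of Math.}, vol.~35, 1934.
\bibitem{Hager} W.~W. Hager, ``Lipschitz continuity for constrained processes,'' \emph{SIAM J. Control Optim.}, vol.~17, 1979.
\bibitem{Jankovic} M.~Jankovic, ``Robust control barrier functions for constrained stabilization of nonlinear systems,'' \emph{Automatica}, vol.~96, 2018.
\bibitem{KK} D.~Klatte and B.~Kummer, ``Strong Lipschitz stability of stationary solutions for nonlinear programs and variational inequalities,'' \emph{SIAM J. Optim.}, vol.~16, 2005.
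\bibitem{Liu} J.~Liu, ``Sensitivity analysis in nonlinear programs and variational inequalities via continuous selections,'' \emph{SIAM J. Control Optim.}, vol.~33, 1995.
\bibitem{MAC} P.~Mestres, A.~Allibhoy and J.~Cort\'es, ``Regularity properties of optimization-based controllers,'' arXiv:2311.13167, 2023.
\bibitem{RD} D.~Ralph and S.~Dempe, ``Directional derivatives of the solution of a parametric nonlinear program,'' \emph{Math. Programming}, vol.~70, 1995.
\bibitem{Rob80} S.~M. Robinson, ``Strongly regular generalized equations,'' \emph{Math. Oper. Res.}, vol.~5, 1980.
\bibitem{Rob82} S.~M. Robinson, ``Generalized equations and their solutions, part II: Applications to nonlinear programming,'' \emph{Math. Programming Study}, vol.~19, 1982.
\bibitem{Rob92} S.~M. Robinson, ``Normal maps induced by linear transformations,'' \emph{Math. Oper. Res.}, vol.~17, 1992.
\bibitem{Xu} X.~Xu, P.~Tabuada, J.~W. Grizzle and A.~D. Ames, ``Robustness of control barrier functions for safety critical control,'' in \emph{IFAC Conf. Analysis and Design of Hybrid Systems}, pp.~54--61, 2015; corrected version arXiv:1612.01554.
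\end{thebibliography}
\end{document}
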